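\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qb{\bar{\mathbb{Q}}_l}
\newcommand\bF{\mathbb{F}}
\newcommand\bG{\mathbb{G}}
\newcommand\bO{\mathbb{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\rH{\mathrm{H}}
\newcommand\rZ{\mathrm{Z}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fu{\mathfrak{u}}
\newcommand\algpi{\varpi_1(X,\bar{x})}
\newcommand\wpi{{}^W\!\varpi_1(X,\bar{x})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

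\begin{document}
\title{Weights on \'etale fundamental groups via curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_0$ be a pointed connected variety over a finite field. Pridham proved
that, when $X_0$ is smooth or proper, the Weil action on a natural
pro-$\Q_l$-algebraic completion of its geometric fundamental group is mixed of
non-positive weight, and pure of weight $0$ on the reductive quotient. We give
a short proof which works for every connected variety. It uses the theorems of
Lafforgue and Deligne only on smooth curves, and quotes no structure theorem
for mixed sheaves. We also recover the cohomological presentation of the
pro-unipotent radical.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $k=\bF_q$, let $l$ be a prime invertible in $k$, and let $(X_0,x)$ be a
connected $k$-variety with a rational point. Write $X=X_0\otimes_k\bar k$ and
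$\Gamma=\pi_1(X,\bar x)$. The Weil group is $W=\Gamma\rtimes\langle F\rangle$,
where $F$ is the geometric Frobenius at $x$. It acts by conjugation on
$\Gamma$, and hence on the pro-$\Q_l$-algebraic completion $\algpi$ of
$\Gamma$. We study the largest quotient
$$
G=\wpi
$$
on which this action is algebraic, together with its reductive quotient $R$.

The main theorem of \cite{Pri} (Theorems 1.14 and 1.17 there) is a Riemann
hypothesis for these groups. It says that the coordinate ring $O(R)$ is pure of
weight $0$, and that $O(G)$ is mixed of weights $\ge 0$ when $X$ is smooth or
proper.

In Section \ref{action} we prove both statements for every $X$
(Theorem \ref{main}). Each fibre of a lisse Weil sheaf, mixed or not, has a
largest subspace $\cW_{\le n}$ on which the Frobenius eigenvalues are Weil
numbers of weight $\le n$. We show that transport along paths preserves these
subspaces. That property passes to composites and limits of paths, so it can be
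checked on smooth curves, where it amounts to the vanishing of one cocycle. Now
$O(G)$ is a union of duals of finite-dimensional quotients $A$ of the group
algebra of $\Gamma$. Under left multiplication, $A$ is generated by the
$F$-fixed vector $1$, so $A=\cW_{\le 0}A$. For $O(R)$ the algebras $A$ are
semisimple, and the trace form forces the weights to be $0$.

Section \ref{structure} is not needed for this proof. There we deduce Pridham's
presentation of the pro-unipotent radical of $G$, which is quadratic for smooth
proper $X$. The Lie algebra argument is the usual one, as in \cite{Pri} and
\cite[\S5]{Hai}, but the comparison of cohomology groups on which it rests is
shorter.

The original proof of the main theorem identifies $G$ with a relative Malcev
completion, chooses a Levi decomposition, computes the abelianised radical
cohomologically, and then works along the lower central series. None of these
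steps occurs in Section \ref{action}. The shortest earlier proof we know, and
the closest to ours, is Petrov's \cite[Proposition 9.1]{Pet}, which treats
normal varieties. It combines matrix coefficients with the consequences of
Lafforgue's work for sheaves on normal varieties, and with Deligne's weight
filtration theorem \cite[3.4.1]{Del}. We do not quote that theorem, nor the
decomposition of a sheaf into twists of mixed sheaves \cite[VII.8]{Laf}, nor
purity in higher dimensions (\cite[VII.7]{Laf}, with a correction in
\cite[\S1]{Del2}). In particular, we never need a curve on which a given sheaf
stays irreducible. This is why normality plays no role, and singular proper
varieties need no extra argument.

Several ingredients are borrowed. The description of $O(G)$ by the algebras $A$
is essentially that of \cite[\S2]{Pet}. Lemma \ref{curve} adapts the
vanishing of extensions by which Deligne constructs the weight filtration in
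\cite[\S3.4]{Del}, and joining points by curves is a standard device in this
subject (compare \cite[\S1]{Del2}). The saving comes from formulating the one
statement needed in terms of paths, and then applying it to the left regular
representation.

\section{The Weil action on the pro-algebraic fundamental group}\label{action}

We keep the notation of the introduction. A variety is a separated scheme of
finite type over a field; note that $X$ is connected, because $x$ is rational.
Representations and cocycles of $\Gamma$ are continuous, and those with
coefficients in $\Qb$ are defined over a finite extension of $\Q_l$.

\subsection{Frobenius-finite functions}

The Hopf algebra $O(\algpi)$ consists of the matrix coefficients
$f\colon\Gamma\to\Q_l$ of finite-dimensional representations of $\Gamma$. The
two-sided translates of any such $f$ span a finite-dimensional space. The Weil
group acts by $(wf)(g)=f(w^{-1}gw)$.

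\begin{definition}\label{defG}
An action of $W$ on a pro-algebraic group is \emph{algebraic} if the coordinate
ring is a union of finite-dimensional $W$-stable subspaces. Let $G=\wpi$ be the
largest quotient of $\algpi$ on which $W$ acts algebraically. Let $U$ be its
pro-unipotent radical, and $R=G/U$.
\end{definition}

\begin{lemma}\label{finite}
$O(G)$ is the set of $f\in O(\algpi)$ lying in a finite-dimensional $F$-stable
subspace. Both $O(G)$ and $O(R)$ are unions of finite-dimensional subspaces $D$
stable under $F$ and under left and right translation.
\end{lemma}
\begin{proof}
The two-sided translates of a finite-dimensional $F$-stable subspace span a
finite-dimensional space $D$. This is again $F$-stable, since $F$ acts on
$\Gamma$ by an automorphism, so it is a $W$-stable subcoalgebra. The functions
in the statement are also closed under sums, products and the antipode. They
therefore form a Hopf subalgebra with algebraic action, evidently the largest
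one. For $O(R)$, take the spaces $D\cap O(R)$.
\end{proof}

\subsection{Weights and paths}

A \emph{Weil representation} is a finite-dimensional $\Qb$-representation $V$
of $W$, continuous on $\Gamma$. Equivalently, it is a lisse Weil sheaf on
$X_0$. We write $V_y$ for the fibre at $y\in X(\bar k)$, so that
$V=V_{\bar x}$. A \emph{path} from $y$ to $z$ is an isomorphism between the
corresponding fibre functors on finite \'etale covers of $X$. It induces an
isomorphism $V_y\to V_z$, depending continuously on the path. For
$b\in\Qb^{\times}$, let $V^{(b)}$ be $V$ with the action of $F$ multiplied
by~$b$.

\begin{definition}
A \emph{$q$-Weil number of weight $n\in\Z$} is an algebraic number all of whose
complex conjugates have absolute value $q^{n/2}$. If $y$ is defined over
$\bF_{q^d}$, the geometric Frobenius of that field acts on $V_y$. Let
$\cW_nV_y$ be the sum of its generalised eigenspaces for the $q^d$-Weil numbers
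of weight $n$, and put
$$
\cW_{\le n}V_y=\bigoplus_{m\le n}\cW_mV_y .
$$
As in \cite[1.2.2]{Del}, $V$ is \emph{pure of weight $n$} if $V_y=\cW_nV_y$ for
all $y$, and \emph{mixed} if it is an iterated extension of pure Weil
representations.
\end{definition}

These subspaces need not exhaust $V_y$. They are exact in $V$ and independent
of $d$, so they are compatible with pullback and with finite extension of $k$.
We apply the same terms to $\Q_l$-representations by extending scalars; the
subspaces $\cW_n$ are then Galois-stable, hence defined over $\Q_l$.

We will use the following two results, \emph{only for $X_0$ a smooth curve}.
Both are special cases of results used in \cite{Pri}.
\begin{itemize}
\item[(L)] Every irreducible Weil representation has the form $P^{(b)}$, with
$P$ pure of weight $0$. (This is \cite[Th\'eor\`eme VII.6]{Laf}, after twisting
to make the determinant of finite order by \cite[1.3.4, 1.3.14]{Del}.)
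\item[(D)] If $P$ is pure of weight $m$, the eigenvalues of $F$ on the
finite-dimensional space $\rH^1(\Gamma,P)=\rH^1(X,P)$ are $q$-Weil numbers of
weight $\ge m+1$ (\cite[3.3.5]{Del}).
\end{itemize}
Here $F$ acts on cocycles by $(Fc)(g)=F\cdot c(F^{-1}gF)$.

\begin{lemma}\label{curve}
If $X_0$ is a smooth curve and $V$ is a Weil representation, then
$\cW_{\le n}V$ is a subrepresentation of $V$, mixed of weights $\le n$.
\end{lemma}
\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. Choose an
irreducible subrepresentation $S$, and write $S=P^{(b)}$ as in (L). By
induction, $Q=\cW_{\le n}(V/S)$ is a subrepresentation of $V/S$, mixed of
weights $\le n$. Its preimage in $V$ contains $\cW_{\le n}V$, so we may assume
that $V/S=Q$. If $b$ is a Weil number of weight $\le n$, then $V$ is itself
mixed of weights $\le n$, and we are done.

Otherwise $\cW_{\le n}S=0$, so $\cW_{\le n}V$ is the image of an
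$F$-equivariant linear section $s\colon Q\to V$. Then
$$
c(g)=gsg^{-1}-s
$$
is an $F$-fixed cocycle on $\Gamma$ with values in
$M=\Hom(Q,S)=(Q^{\vee}\otimes P)^{(b)}$. Since $Q^{\vee}\otimes P$ is mixed of
weights $\ge -n$, it follows from (D) and the exact sequence
$$
M\to \rZ^1(\Gamma,M)\to \rH^1(\Gamma,M)
$$
that every eigenvalue of $F$ on the space $\rZ^1(\Gamma,M)$ of cocycles is $b$
times a Weil number of weight $\ge -n$. By our assumption on $b$, none of them
is $1$. Hence $c=0$, so $s$ is a morphism of Weil representations, identifying
$Q$ with $\cW_{\le n}V$.
\end{proof}

From now on, $X_0$ is again an arbitrary connected variety.

\begin{proposition}\label{paths}
For every Weil representation $V$ and every path $\gamma$ from $y$ to $z$,
$$
\gamma(\cW_{\le n}V_y)=\cW_{\le n}V_z .
$$
In particular, $\cW_{\le n}V$ is a subrepresentation of $V$, and
$\cW_{\le n}V/\cW_{\le n-1}V$ is pure of weight $n$.
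\end{proposition}
\begin{proof}
As paths are invertible, it is enough to prove the inclusion $\subset$. Call a
path \emph{elementary} if it is the image of a path in a smooth connected curve
$C$ under a morphism $C\to X$. For such a path we may pull back to $C$, enlarge
$k$, and take the starting point $y$ as base point. By Lemma \ref{curve},
$\cW_{\le n}V_y$ is then the fibre of a lisse subsheaf which is mixed of
weights $\le n$. The fibre of this subsheaf at $z$ is $\gamma(\cW_{\le n}V_y)$,
which therefore lies in $\cW_{\le n}V_z$.

The inclusion is preserved by composing paths and by passing to limits, so it
remains to see that composites of elementary paths are dense. Let $Y\to X$ be a
connected finite \'etale cover, and $y'$ a point above $y$. Any two points of
an irreducible variety lie on an irreducible curve \cite[\S6, Lemma]{Mum},
which we may normalise. As $Y$ is connected, we can thus join $y'$ to
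$\gamma y'$ by a chain of smooth connected curves mapping to $Y$. Choosing a
path in each curve and projecting to $X$ gives a composite $\delta$ of
elementary paths with $\delta y'=\gamma y'$. In other words,
$\delta\in\gamma\,\pi_1(Y,y')$, and these cosets form a basis of neighbourhoods
of $\gamma$.

For the last assertion, loops at $\bar x$ show that the $F$-stable subspace
$\cW_{\le n}V$ is $\Gamma$-stable, and paths from $\bar x$ to $z$ show that the
resulting subsheaf has fibre $\cW_{\le n}V_z$ at $z$.
\end{proof}

\subsection{Mixed actions}

\begin{theorem}\label{main}
For any connected variety $X_0$, the ring $O(G)$ is a union of mixed Weil
representations of weights $\ge 0$, and $O(R)$ is a union of pure Weil
representations of weight $0$. In the terminology of \cite{Pri}, the Weil
action on $\wpi$ is mixed of non-positive weight, and the action on its
reductive quotient is pure of weight $0$.
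\end{theorem}
\begin{proof}
Take $D\subset O(G)$ as in Lemma \ref{finite}, and put $A=\Hom_{\Q_l}(D,\Qb)$.
This is spanned by the evaluation maps $[g]$, for $g\in\Gamma$. Since $D$ is
stable under translations, $A$ is a quotient algebra of the group algebra
$\Qb[\Gamma]$, and $F$ acts on it by the automorphism $[g]\mapsto[FgF^{-1}]$.
There are two ways to extend this operator to a Weil representation on $A$:
the group $\Gamma$ can act by left multiplication, or by conjugation. The
second is dual to the given action on $D$.

Apply Proposition \ref{paths} to left multiplication. The subspace
$\cW_{\le0}A$ is $\Gamma$-stable and contains the $F$-fixed vector $1$. It thus
contains every $[g]$, so
$$
A=\cW_{\le 0}A .
$$
This equality involves only $F$. Applying Proposition \ref{paths} to
conjugation, we conclude that this representation is mixed of weights $\le0$.
Hence $D$ is mixed of weights $\ge 0$.

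If $D\subset O(R)$, then $A$ is a semisimple left module over itself, because
$R$ is reductive and $\Gamma$ is Zariski-dense in it. So $A$ is a semisimple
algebra in characteristic $0$, and the trace form $(a,a')\mapsto\tr_A(aa')$ of
its regular representation is non-degenerate. This form is invariant under the
automorphism $F$, so the set of eigenvalues of $F$ on $A$ is closed under
inversion. Their weights are $\le 0$, hence all $0$. By
Proposition \ref{paths}, $A$ and $D$ are pure of weight $0$.
\end{proof}

\begin{remark}\label{grading}
As $F$ is a Hopf algebra automorphism, the decomposition
$O(G)=\bigoplus_{n\ge0}\cW_nO(G)$ is a grading of Hopf algebras. This is the
\emph{weight decomposition}. It amounts to an action of $\bG_m$ on $G$,
inducing the trivial action on $R$. The summands are $F$-stable, but in general
only their partial sums $\cW_{\le n}O(G)$ are $W$-stable.
\end{remark}

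\section{Structure of the pro-unipotent radical}\label{structure}

\subsection{Cohomology in low degrees}

By a $G$-module we mean a union $V$ of finite-dimensional representations of
$G$ over $\Q_l$. Each of these defines a local system on $X$, with
finite-dimensional cohomology, and we let $\rH^i(X,V)$ be the direct limit of
their cohomology groups. As $\Gamma$ is Zariski-dense in $G$, we have
$\rH^0(G,V)=\rH^0(X,V)$. The universal property of derived functors extends
this to maps $\rH^i(G,V)\to\rH^i(X,V)$, compatible with Frobenius and with cup
products.

The next lemma replaces \cite[1.15, 2.3 and 2.8]{Pri}. Its first step is a form
of the universal extension argument of \cite{DE}; see also \cite{Pet}.

\begin{lemma}\label{coho}
For every $G$-module $V$, the map $\rH^i(G,V)\to\rH^i(X,V)$ is an isomorphism
when $i=1$ and an injection when $i=2$.
\end{lemma}
\begin{proof}
For $i=1$ we may take $V$ finite-dimensional. Then $V$ embeds in some
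$V'=D^{\oplus r}$, with $D$ as in Lemma \ref{finite} and $\Gamma$ acting by
right translation. Together with $F$, this makes $V'$ a representation of $W$.
The space $\rZ^1(\Gamma,V')$ is finite-dimensional, since
$\rH^1(\Gamma,V')=\rH^1(X,V')$ is. Hence the matrix coefficients
$\lambda\circ c$, for $\lambda\in V'^{\vee}$ and $c\in\rZ^1(\Gamma,V')$, span a
finite-dimensional $F$-stable space. By Lemma \ref{finite} they lie in $O(G)$.
So every cocycle $\Gamma\to V$ extends uniquely to a regular map $G\to V$,
which is a cocycle by density. This proves the case $i=1$.

For $i=2$, embed $V$ in an injective $G$-module $I$. Then
$\rH^1(X,I)\cong\rH^1(G,I)=0$, so
\[
\rH^2(G,V)\cong\rH^1(G,I/V)\cong\rH^1(X,I/V)\hookrightarrow\rH^2(X,V).
\qedhere
\]
\end{proof}

\subsection{Generators and relations}

In this subsection $X$ is smooth or proper. We now need Weil II in all
dimensions: for $P$ pure of weight $0$, the eigenvalues of $F$ on $\rH^i(X,P)$
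are Weil numbers, of weight $\le i$ if $X$ is proper and of weight $\ge i$ if
$X$ is smooth \cite[3.3.4--3.3.5]{Del}.

\begin{definition}
Let $\bO$ be $O(R)$, regarded as a $G$-module by left translation, and put
$H_i=\rH^i(X,\bO)^{\vee}$. Let $\ff$ be the free pro-nilpotent Lie algebra on
the pro-finite-dimensional space $H_1$, and let $\fu=\Lie(U)$. Ideals are taken
to be closed, and exterior powers completed.
\end{definition}

By Theorem \ref{main} and Proposition \ref{paths}, $\bO$ is a union of pure
Weil sheaves of weight $0$, so $\rH^i(X,\bO)$ is graded by Frobenius weights.
Right translation makes it an $R$-module. The coaction is $F$-equivariant and
$O(R)$ has weight $0$, so $R$ preserves the grading. Thus $\bG_m\times R$ acts
on $H_i$ and on $\ff$.

The group $\bG_m\times R$ also acts on $\fu$. Indeed, the grading of
Remark \ref{grading} is non-negative, so projection to degree $0$ identifies
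$G_0=\Spec\cW_0O(G)$ with the subgroup of $G$ fixed by $\bG_m$. Since
$O(R)\subset\cW_0O(G)$, the map $G_0\to R$ is surjective, and its kernel
$G_0\cap U$ is pro-unipotent. A pro-unipotent extension of a pro-reductive
group in characteristic $0$ splits \cite{HM}. Fix a section $R\to G_0$; the
resulting adjoint action of $R$ on $\fu$ commutes with $\bG_m$.

\begin{theorem}[{\cite[Theorem 2.10]{Pri}}]\label{presentation}
There are a linear map $f\colon H_2\to[\ff,\ff]$ and an isomorphism of Lie
algebras
$$
\fu\cong\ff/(f(H_2)),
$$
both compatible with the $R$-actions and the weight decompositions. Modulo
$[\ff,[\ff,\ff]]$, the map $f$ is the dual $H_2\to\bigwedge^2H_1$ of the cup
product.
\end{theorem}
\begin{proof}
The $G$-module $\bO$ is induced from the trivial $U$-module, so Shapiro's lemma
gives
$$
\rH^*(G,\bO)\cong\rH^*(U,\Q_l)\cong\rH^*(\fu,\Q_l),
$$
compatibly with $R$, $F$ and products. Lemma \ref{coho} therefore yields a
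$\bG_m\times R$-equivariant isomorphism $H_1\cong\fu/[\fu,\fu]$ and an
equivariant surjection $H_2\to\rH^2(\fu,\Q_l)^{\vee}$.

As $\bG_m\times R$ is reductive, the projection $\fu\to H_1$ has an equivariant
section. This induces a surjection $\ff\to\fu$, with kernel
$J\subset[\ff,\ff]$. Hopf's formula (see \cite[\S5]{Hai}) identifies
$\rH^2(\fu,\Q_l)^{\vee}$ with $J/[\ff,J]$, in such a way that the dual of the
cup product is the natural map to $[\ff,\ff]/[\ff,[\ff,\ff]]$. Lift the
surjection $H_2\to J/[\ff,J]$ equivariantly to $f\colon H_2\to J$. Then
$J=f(H_2)+[\ff,J]$, so $f(H_2)$ generates $J$ by pro-nilpotence.
\end{proof}

\begin{corollary}
If $X$ is smooth, then $\fu$ has strictly negative weights, $\cW_0O(G)=O(R)$,
and exactly one section of $G\to R$ commutes with $F$.
\end{corollary}
\begin{proof}
The generating space $H_1$ has weights $\le-1$, hence so does $\fu$. Thus
$G_0\cap U=1$ and $G_0\cong R$, which gives an $F$-equivariant section. Any
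such section corresponds to a map $O(G)\to O(R)$ which is the identity in
weight $0$ and vanishes in positive weights, so it is unique.
\end{proof}

\begin{corollary}
If $X$ is smooth and proper, then $\fu$ is the quotient of $\ff$ by the
quadratic relations dual to the cup product.
\end{corollary}
\begin{proof}
Here $H_1$ has weight $-1$ and $H_2$ has weight $-2$. So $f$ takes values in
the weight $-2$ part of $\ff$, which is $\bigwedge^2H_1$.
\end{proof}

\subsection{Further remarks}

We end with two points of comparison with \cite{Pri}. Neither is used above.

\begin{remark}
In \cite[Definition 1.2]{Pri}, the largest quotient with algebraic action is
also described as the limit of all finite-type quotients $H$ of $\algpi$ to
which the action descends. For general actions the two descriptions differ,
since a torus can have automorphisms of infinite order. In our situation they
agree: every such $H$ satisfies $O(H)\subset O(G)$.

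To see this, note that representations of $G$ are closed under extensions by
Lemma \ref{coho}, so we may take $H$ reductive. We extend scalars to $\Qb$. By
Lemma \ref{finite}, it is enough that every irreducible representation of $H$
have finite $F$-orbit. Only finitely many of these contain a given irreducible
representation of $H^{\circ}$, so after passing to a finite \'etale cover of
$X_0$ we may take $H$ connected. It now suffices that $F$ have finite order on
the lattice $\Lambda=\Hom(H,\bG_m)$, for then a power of $F$ is inner.

The $l$-adic logarithm embeds $\Lambda$ in $\Hom(\Gamma,\Qb)=\rH^1(X,\Qb)$. The
eigenvalues of $F$ on $\Lambda$ are algebraic units, so they are not Weil
numbers of positive weight. By (D), $\Lambda$ therefore maps to zero in
$\rH^1(C,\Qb)$ for every smooth curve $C\to X$. Hence for $\chi\in\Lambda$, the
value of $\log\chi$ on a loop $\delta$ composed of elementary paths depends
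only on the underlying chain of pointed curves. If that chain is defined over
$\bF_{q^d}$, it follows that $\log\chi(F^{-d}\delta F^{d})=\log\chi(\delta)$.
Such loops are dense, so finitely many of them separate the elements of
$\Lambda$. Thus a power of $F$ fixes $\Lambda$.
\end{remark}

\begin{remark}
We make no claim about \cite[Corollary 2.16]{Pri}, which bounds the bracket
length of the relations by $4$ for open smooth $X$. Its proof takes the weights
of $\rH^1(X,\bO)$ to be at most $2$, and this can fail when there is unipotent
monodromy at infinity. For example, let $q$ be odd and
$X=\mathbb{P}^1\setminus\{0,1,\infty\}$. Let $P=(\mathrm{Sym}^2V)(1)$, where
$V$ is the first cohomology of the Legendre family. Then $P$ is geometrically
irreducible and pure of weight $0$, so $P\otimes P_{\bar x}^{\vee}$ is a summand
of $\bO$. Since $\rH^2_c(X,P)=0$, the group $\rH^1(X,P)$ surjects onto
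$\rH^1(I,P)=P_I(-1)$, where $I$ is the inertia group at $0$. As $I$ acts with a
single unipotent Jordan block, this quotient has weight $4$ by
\cite[1.8.4]{Del}. Theorems \ref{main} and \ref{presentation} do not depend on
any such upper bound.
\end{remark}

\end{document}
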